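# Exact criteria for pure unrectifiability of Carnot–Carathéodory spaces and of tangency sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alberti, Massaccesi and Merlo proved that if a distribution is $m$-non-involutive at every point, then its Carnot–Carathéodory space and its tangency sets with $C^{1,1}$ submanifolds are purely $m$-unrectifiable. We prove these conclusions under a strictly weaker hypothesis, for $C^1$ vector fields of varying rank and without Hörmander's condition. We show that the new hypothesis is also necessary for all real-analytic structures and for an open dense set of smooth distributions. For generic distributions we determine the largest dimension of a rectifiable subset.

## 1. Introduction

Let $M\subset\mathbb R^n$ be open and let $X_1,\dots,X_p$ be $C^1$ vector fields on $M$. Put $X_u=\sum u_iX_i$ and $V(x)=\{X_u(x):u\in\mathbb R^p\}$. An absolutely continuous curve in $M$ is *horizontal* if $\gamma'=X_{u(\tau)}(\gamma)$ for an integrable control $u$; the *cost* is $\int|u|$. The Carnot–Carathéodory distance $d(x,y)\in[0,\infty]$ is the infimum of the costs of horizontal curves from $x$ to $y$.

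A *distribution* of rank $k$ is a map $V:M\to\mathrm{Gr}(n,k)$. For a distribution we take $X_i$ to be the orthogonal projection of $e_i$ onto $V$, so that $d$ is the infimum of the Euclidean lengths of horizontal curves.

The *tangency set* of a submanifold $S\subset M$ is $\mathscr C(S,V)=\{x\in S:T_xS\subset V(x)\}$. For $m\ge1$ consider three properties.

- **(U1)** For every $C^2$ submanifold $S$, the set $\mathscr C(S,V)$ is covered by countably many Lipschitz images of subsets of $\mathbb R^{m-1}$.
- **(U2)** For every $C^{1,1}$ submanifold $S$, the set $\mathscr C(S,V)$ is purely $m$-unrectifiable.
- **(U3)** The space $(M,d)$ is purely $m$-unrectifiable: $\mathcal H^m_d(f(K))=0$ for every compact $K\subset\mathbb R^m$ and every Lipschitz $f:K\to(M,d)$.

### Previous results

Ambrosio and Kirchheim [AK] proved (U3) for the first Heisenberg group and $m\ge2$. Magnani [Mag] showed that a Carnot group satisfies (U3) exactly when its first layer contains no $m$-dimensional subalgebra. For distributions of rank $k<m$, (U3) follows from the work of Hajłasz and Malekzadeh [HM].

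The best general result is due to Alberti, Massaccesi and Merlo [AMM]. They call a distribution *$m$-non-involutive* if every $C^1$ subdistribution of rank $m$ is non-involutive at every point. They prove that this implies (U1) and (U2), and also (U3) if $V$ is smooth and bracket generating. Their sequel [AMM2] shows that $C^{1,1}$ tangency sets can have any dimension below $k$, and studies surfaces of lower regularity.

In the opposite direction, Le Donne and Young [LY] proved that an equiregular manifold with constant nilpotentization $G$ contains bi-Lipschitz copies of positive-measure subsets of $G$. I know of no necessary and sufficient condition for (U3) beyond the case of constant nilpotentization.

### New results

Call a subspace $P\subset V(x)$ *isotropic* if $[X_u,X_v](x)\in V(x)$ whenever $X_u(x),X_v(x)\in P$. Subspaces of isotropic subspaces are isotropic. A distribution is $m$-non-involutive exactly when it has no isotropic $m$-plane at any point (Lemma 2.2).

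For $x\in E\subset\mathbb R^n$, let $\operatorname{Tan}(E,x)$ be the linear span of all limits of $(x_i-x)/|x_i-x|$ with $x_i\in E\setminus\{x\}$ and $x_i\to x$.

An *isotropic $m$-frame* is a nonempty smooth submanifold $N\subset M$, of any dimension, together with smooth, pointwise independent vector fields $Y_1,\dots,Y_m$ tangent to $N$, such that
$$Y_a(x)\in V(x),\qquad [Y_a,Y_b](x)\in V(x)\qquad\text{for all }x\in N.$$
The span of the $Y_a$ need not be involutive. Our two conditions are the following.

- **(P)** $M$ is a countable union of Borel sets $E_i$ such that, for each $i$ and each $x\in E_i$, the space $\operatorname{Tan}(E_i,x)$ contains no isotropic $m$-plane.
- **(F)** There is no isotropic $m$-frame.

The hypothesis of [AMM] is (P) with the single piece $E_1=M$.

**Theorem 1.**

(a) *For $C^1$ vector fields, (P) implies (U1), (U2) and (U3).*

(b) *Suppose the fields are smooth and there is an isotropic $m$-frame on $N$. Then there are a compact set $K\subset\mathbb R^m$ of positive measure, a map $f:K\to N$ that is bi-Lipschitz both for $d$ and for the Euclidean distance, and a $C^2$ submanifold $S$ with $f(K)\subset\mathscr C(S,V)$. Hence each of (U1), (U2), (U3) implies (F).*

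For $E\subset M$, let $E'$ be the set of $x\in E$ for which $\operatorname{Tan}(E,x)$ contains an isotropic $m$-plane. Put $Z_0=M$ and $Z_{j+1}=Z_j'$.

**Theorem 2 (analytic structures).** *For real-analytic vector fields, the properties (P), (U1), (U2), (U3), (F) and $Z_{n+1}=\emptyset$ are all equivalent.*

In this notation the hypothesis of [AMM] is $Z_1=\emptyset$. Theorem 2 contains Magnani's criterion. By Tarski's theorem, it also makes (U3) decidable for polynomial fields on $\mathbb R^n$ with rational coefficients.

For a distribution $V$, let $\iota(V)$ be the largest dimension of an isotropic subspace at any point. Thus [AMM] applies exactly when $m>\iota(V)$. For $2\le k<n$ define
$$m_*=\begin{cases}\lceil k/2\rceil&\text{if }n-k=1,\\[2pt] \left\lfloor\dfrac{n+k}{n-k+2}\right\rfloor&\text{if }n-k\ge2.\end{cases}$$

**Theorem 3 (generic distributions).** *There is a set $\mathcal G\subset C^\infty(M,\mathrm{Gr}(n,k))$, open and dense in the Whitney topology, such that for $V\in\mathcal G$ and every $m\ge1$, each of (P), (U1), (U2), (U3), (F) is equivalent to*
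$$m>\min\{\iota(V),m_*\}.$$
*The minimum equals $m_*$ on a nonempty open subset of $\mathcal G$.*

So pure $m$-unrectifiability is a generic property exactly when $m>m_*$. The gain $\iota(V)-m_*$ over [AMM] can be arbitrarily large on open sets of distributions (Example 8.1).

The threshold differs from the one suggested by horizontal submanifolds. A horizontal $m$-dimensional graph solves $m(n-k)$ equations in $n-m$ unknown functions. For $(k,n)=(10,14)$ this system is overdetermined as soon as $m\ge3$, yet $m_*=4$.

Finally, we strengthen the conclusion of the $C^{1,1}$ theorem of [AMM].

**Theorem 4.** *Let $V$ be a $C^1$ distribution, $S$ a $C^{1,1}$ submanifold, and $\mu$ any finite Borel measure on $\mathscr C(S,V)$. There are a Borel set $E_0$ of full $\mu$-measure and a Borel field of isotropic subspaces $P(x)$, $x\in E_0$, such that every Lipschitz curve satisfies $\gamma'\in P(\gamma)$ a.e. on $\gamma^{-1}(E_0)$.*

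In particular, the decomposability bundle [AM] of $\mu$ is isotropic. If $V$ is $m$-non-involutive, then no nonzero measure on $\mathscr C(S,V)$ has $m$ independent Alberti representations. Property (U2) is the special case of $m$-rectifiable measures.

For arbitrary smooth fields we obtain only the implications of Theorem 1. Example 8.3 shows that (F) does not imply unrectifiability in that generality.

## 2. Preliminaries

A horizontal curve of small cost $\ell$ starting in a given compact set stays in a compact subset of $M$, and has Euclidean length at most $C\ell$. Hence $d$-Lipschitz maps on compact sets are Euclidean Lipschitz.

We often use the following fact. If a $C^1$ map $g$ sends $E$ into a submanifold $\Gamma$, then $Dg(x)$ sends $\operatorname{Tan}(E,x)$ into $T_{g(x)}\Gamma$. In particular, if $g=0$ on $E$, then $Dg(x)$ vanishes on $\operatorname{Tan}(E,x)$.

Let $M_k=\{x:\dim V(x)=k\}$. Near a point of $M_k$ choose $k$ independent fields among the $X_i$. After permuting coordinates, write $x=(y,z)\in\mathbb R^k\times\mathbb R^{n-k}$ so that these fields span the kernel of the vector-valued form
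$$\omega=dz-A(x)\,dy .$$
Here $A$ is as regular as the fields and is defined near the closure of a ball $U\Subset M$. We call $(U,\omega)$ a *$k$-chart*. We have $V=\ker\omega$ on $M_k\cap U$, and countably many such sets $M_k\cap U$ cover $M$.

**Lemma 2.1.** *Let $x\in M_k\cap U$. A subspace $P\subset\operatorname{Tan}(M_k,x)$ is isotropic if and only if $\omega_x|_P=0$ and $d\omega_x|_P=0$.*

*Proof.* Each function $\omega(X_u)$ vanishes on $M_k\cap U$, so its differential at $x$ vanishes on $P$. If $X_u(x),X_v(x)\in P$, then Cartan's formula
$$d\omega(X,Y)=X\omega(Y)-Y\omega(X)-\omega([X,Y])\tag{1}$$
gives $d\omega(X_u,X_v)=-\omega([X_u,X_v])$ at $x$. ∎

**Lemma 2.2.** *Let $V$ be a $C^1$ distribution. An $m$-plane $P\subset V(x)$ is isotropic if and only if $P=W(x)$ for a $C^1$ subdistribution $W$, defined near $x$, that is involutive at $x$.*

*Proof.* The "if" part follows from (1) and Lemma 2.1. Conversely, let $P$ be isotropic and take sections $Y_a$ of $V$ whose values at $x$ form a basis of $P$. Choose sections $Y_{ab}=-Y_{ba}$ of $V$ with $Y_{ab}(x)=[Y_a,Y_b](x)$. Choose affine functions $\lambda_b$ with $\lambda_b(x)=0$ and $Y_a\lambda_b(x)=\delta_{ab}$. Then the fields $\tilde Y_a=Y_a+\frac12\sum_b\lambda_bY_{ab}$ satisfy
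$$[\tilde Y_a,\tilde Y_b](x)=\big(Y_{ab}+\tfrac12Y_{ba}-\tfrac12Y_{ab}\big)(x)=0.$$
Let $W$ be their span. ∎

An example in [AMM, §2] is meant to separate $m$-non-involutivity from the absence of isotropic $m$-planes. However, the distribution there contains the commuting fields $X_4,X_5$, so it is not $2$-non-involutive.

## 3. Proof of Theorem 1(a)

Assume (P), with pieces $E_i$.

**Lemma 3.1.** *Let $(U,\omega)$ be a $k$-chart and let $g:\mathbb R^m\to\mathbb R^n$ be Lipschitz. Let $G$ be a Borel set with $g(G)\subset M_k\cap U$ and*
$$|\omega_{g(t)}(g(t')-g(t))|\le C|t-t'|^2\qquad(t,t'\in G).\tag{2}$$
*Then $\operatorname{rank}Dg<m$ a.e. on $G$.*

*Proof.* We may assume $g(G)\subset E_i$ for one $i$. Consider a density point of $G$, belonging to $G$, at which $g$ is differentiable. Translate so that this point and its image are $0$, and put $\Lambda=Dg(0)$.

For each $v\in\mathbb R^m$, the set $G$ contains points $rv+o(r)$ as $r\to0$. Hence $\operatorname{im}\Lambda\subset\operatorname{Tan}(E_i\cap M_k,0)$, and (2) gives $\omega_0\circ\Lambda=0$.

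Let $\sigma$ be the boundary of the parallelogram spanned by $v,w\in\mathbb R^m$. Divide each side into $\nu$ equal parts, with vertices $s_0,\dots,s_{4\nu}=s_0$. Choose $t_j=rs_j+o(r)$ in $G$, with $t_{4\nu}=t_0$, and let $\gamma_r$ be the closed polygon with vertices $g(t_j)$. By (2) and the Lipschitz continuity of $\omega$, the integral of $\omega$ over the $j$-th edge is $O(|t_{j+1}-t_j|^2)$. Therefore
$$\limsup_{r\to0}r^{-2}\Big|\int_{\gamma_r}\omega\Big|\le C'/\nu,$$
with $C'$ independent of $\nu$.

Now write $\omega_x=\omega_0+\omega^{\rm lin}_x+o(|x|)$, with $\omega^{\rm lin}$ linear in $x$. The constant term integrates to zero over $\gamma_r$, and the vertices of $\gamma_r/r$ converge to the points $\Lambda s_j$. By Stokes' theorem,
$$r^{-2}\int_{\gamma_r}\omega\ \longrightarrow\ \int_{\Lambda\sigma}\omega^{\rm lin}=d\omega_0(\Lambda v,\Lambda w).$$
Letting $\nu\to\infty$ shows that $d\omega_0$ vanishes on $\operatorname{im}\Lambda$. So $\operatorname{im}\Lambda$ is isotropic by Lemma 2.1, and (P) gives $\operatorname{rank}\Lambda<m$. ∎

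**Proof of (U2).** Locally on $S$ we have $\operatorname{dist}(x'-x,T_xS)\le C|x'-x|^2$. So $\mathscr C(S,V)$ is a countable union of Borel sets $E\subset M_k\cap U$ on which $|\omega_x(x'-x)|\le C|x'-x|^2$. For any Lipschitz $g:\mathbb R^m\to\mathbb R^n$, Lemma 3.1 applies to $G=g^{-1}(E)$. The area formula gives $\mathcal H^m(E\cap g(\mathbb R^m))=0$. ∎

**Proof of (U3).** Let $f:K\to(M,d)$ be $\lambda$-Lipschitz, and let $g$ be a Euclidean Lipschitz extension of $f$. After splitting $K$, we may assume that horizontal curves of cost at most $2\lambda\operatorname{diam}K$ starting in $f(K)$ stay in a fixed compact subset of $M$.

Let $x=f(t)\in M_k\cap U$. Join $x$ to $f(t')$ by a horizontal curve $\gamma$ of cost at most $2\lambda|t-t'|$. Since $\omega_x(X_i(x))=0$, we have $|\omega_x(X_i(\gamma))|\le C|t-t'|$ along $\gamma$. Integrating gives (2). By Lemma 3.1, $\operatorname{rank}Dg<m$ a.e. on $K$.

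It remains to pass to $\mathcal H^m_d$. For independent fields this is [HM, Theorem 5.3]; the following argument allows varying rank.

Embed $(f(K),d)$ isometrically in $\ell^\infty$ and extend $f$ to a Lipschitz map $\tilde f:\mathbb R^m\to\ell^\infty$. By Kirchheim [Kir], for a.e. $t$ the limit
$$\mathrm{md}_t(w)=\lim_{h\to0}\|\tilde f(t+hw)-\tilde f(t)\|/|h|$$
exists for all $w$ and is a seminorm. By his area formula, $\mathcal H^m(\tilde f(K))=0$ if this seminorm is degenerate for a.e. $t\in K$.

Let $X(x)^+$ be the Moore–Penrose inverse of the linear map $u\mapsto X_u(x)$. It depends on $x$ in a Borel way. It suffices to prove that, for a.e. $t\in K$,
$$\mathrm{md}_t(w)\le|X(f(t))^+Dg(t)w|\qquad\text{for all }w.\tag{3}$$
Both sides are continuous in $w$, so we may fix a rational $w\neq0$.

Fix a line $t_0+\mathbb Rw$ meeting $K$, and put $D=\{\tau:t_0+\tau w\in K\}$. Take increasing finite subsets of $D$ that contain its extreme points and have dense union. Join the images of consecutive points by horizontal curves, parametrized on the corresponding intervals with $|u|\le2\lambda|w|$. By Arzelà–Ascoli and weak* compactness of the controls, a subsequence converges to a horizontal curve $\gamma$ with bounded control, and $\gamma(\tau)=f(t_0+\tau w)$ on $D$.

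The function $u_*=X(\gamma)^+\gamma'$ is also a bounded control for $\gamma$. At its Lebesgue points,
$$\limsup_{h\to0}d(\gamma(\tau+h),\gamma(\tau))/|h|\le|u_*(\tau)|.$$
At density points of $D$, both $\mathrm{md}_t(w)$ and $Dg(t)w$ can be computed along $D$ whenever they exist. Fubini's theorem now gives (3). ∎

**Proof of (U1).** We adapt the argument of [AMM]. Let $E=\mathscr C(S,V)\cap E_i\cap M_k\cap U$ and $x\in E$. In a $C^2$ parametrization of $S$, the pullback $\alpha$ of $\omega$ is $C^1$ and vanishes on $E$. So for $v,w\in\operatorname{Tan}(E,x)$ we have
$$d\alpha(v,w)=(\partial_v\alpha)(w)-(\partial_w\alpha)(v)=0 .$$
By Lemma 2.1, $\operatorname{Tan}(E,x)$ is isotropic. By (P), its dimension is at most $m-1$.

Choose a rational linear map $\pi:\mathbb R^n\to\mathbb R^{m-1}$ that is injective on $\operatorname{Tan}(E,x)$. For some integer $j$ we then have $|x'-x|\le j|\pi(x'-x)|$ for all $x'\in E$ with $|x'-x|<1/j$. On any set of diameter less than $1/j$ whose points share the same $(\pi,j)$, the map $\pi$ has a Lipschitz inverse. Countably many such sets cover $E$. ∎

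## 4. Proof of Theorem 1(b)

We embed a fat Cantor set whose gaps absorb errors of size $r^{1+\varepsilon}$ at scale $r$. This scheme comes from Le Donne–Young [LY], and is related to Alberti's Lusin theorem for gradients [Alb]. Here the error estimate comes from Lemma 4.1, which needs no assumption on the nilpotentization.

### Step 1: passing to a leaf

Shrink $N$ to an open subset on which $\dim V$ takes its maximal value $k$ on $N$, and which lies in a $k$-chart $(U,\omega)$. Shrink it again so that the span of the $Y_a$ and all their iterated brackets has constant dimension. This span is a smooth involutive subbundle of $TN$.

Let $L$ be a small embedded ball in one of its leaves, and fix $o\in L$. We may assume that the brackets of the $Y_a$ of length at most $s$ span $TL$, for some $s\geq1$.

Let $\mathcal B$ be the family of all the fields $Y_a$ and $[Y_a,Y_b]$ on $L$, and let $\rho$ be its Carnot–Carathéodory distance. By Chow's theorem, $\rho$ induces the topology of $L$.

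Each member of $\mathcal B$ is a combination, with smooth coefficients, of the $k$ fields that define the chart. So, after shrinking $L$, a $\mathcal B$-horizontal curve of cost $\ell$ is horizontal for the $X_i$, with cost and Euclidean length at most $C\ell$. It is also annihilated by $\omega$.

Let $B_I$ denote the iterated brackets of members of $\mathcal B$. The length $|I|$ is counted in $\mathcal B$, so $[Y_a,Y_b]$ has length one. We use the following theorem of Nagel, Stein and Wainger [NSW, Theorem 4].

> If $\delta$ is small and a curve $\gamma:[0,1]\to L$ near $o$ satisfies $\gamma'=\sum_{|I|\le s}c_I(\tau)B_I(\gamma)$ with $|c_I|\le\delta^{|I|}$, then $\rho(\gamma(0),\gamma(1))\le C\delta$.

### Step 2: the flows almost commute

For small $u\in\mathbb R^m$ put $\Phi^u=e^{u_1Y_1}\circ\dots\circ e^{u_mY_m}$.

**Lemma 4.1.** *For $x\in L$ near $o$, small $r$, and $|u|,|v|\le r$,*
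$$\rho(\Phi^v\Phi^ux,\ \Phi^{u+v}x)\le Cr^{1+1/s}.$$

*Proof.* Let $\Psi$ be a composition of at most $2m$ flows of the $Y_b$, with times $O(r)$. Expand $\Psi_*Y_a$ in these times, using $\partial_\theta(e^{\theta Y})_*Z=-[Y,(e^{\theta Y})_*Z]$. The constant term is $Y_a$. The coefficients of degree $j\ge1$ are linear combinations of the fields
$$[Y_{b_1},[\dots,[Y_{b_j},Y_a]\dots]],$$
which have length $j$ in $\mathcal B$.

Stop the expansion at degree $s-1$. The remainder is $O(r^s)$, so it is a combination of the $B_I$, $|I|\le s$, with coefficients $O(r^s)$. Thus, near $o$,
$$\Psi_*Y_a=Y_a+\sum_{1\le|I|\le s}O(r^{|I|})\,B_I.\tag{4}$$

The curve $\gamma(\tau)=\Phi^{(1-\tau)v}\Phi^{u+\tau v}x$, $0\le\tau\le1$, joins the two points in the statement. Each $Y_a$ occurs twice in this composition, with times whose $\tau$-derivatives are $-v_a$ and $v_a$. Hence
$$\gamma'=\sum_av_a\big((\tilde\Psi_a)_*Y_a-(\Psi_a)_*Y_a\big)(\gamma),$$
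where $\Psi_a$ and $\tilde\Psi_a$ are compositions as above. The leading terms in (4) cancel. So $\gamma'=\sum c_IB_I(\gamma)$ with
$$|c_I|\le Cr^{|I|+1}\le(Cr^{1+1/s})^{|I|}.$$
The Nagel–Stein–Wainger theorem completes the proof. ∎

### Step 3: the embedding

Let $r_0>0$ be small and put $r_j=2^{-j}r_0$. The constants below do not depend on $r_0$. Define the compact set
$$K=\{t\in[0,r_0]^m:\ \operatorname{dist}(t_a,r_j\mathbb Z)\ge r_j^{1+1/(2s)}\text{ for all }a\text{ and all }j\ge0\}.$$
Its complement in the cube has measure at most $2m\,r_0^m\sum_jr_j^{1/(2s)}$. So $K$ has positive measure when $r_0$ is small.

For $t\in K$, let $t^{(j)}$ be the lower corner of the dyadic cube of side $r_j$ containing $t$. Define
$$x_0(t)=o,\qquad x_{j+1}(t)=\Phi^{t^{(j+1)}-t^{(j)}}x_j(t),\qquad f_j(t)=\Phi^{t-t^{(j)}}x_j(t).$$
All these points lie within $\rho$-distance $Cr_0$ of $o$, and $x_j(t)$ depends only on $t^{(j)}$. Lemma 4.1 gives $\rho(f_{j+1}(t),f_j(t))\le Cr_j^{1+1/s}$. Hence $f_j$ converges to a map $f:K\to L$ with
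$$\rho(f(t),f_j(t))\le Cr_j^{1+1/s}.\tag{5}$$

Let $t\ne t'$ be in $K$ and put $\ell=|t-t'|$. Let $j$ be the last generation in which they lie in the same dyadic cube. A grid hyperplane of generation $j+1$ separates them, so $\ell\ge r_{j+1}^{1+1/(2s)}$. Therefore
$$r_j^{1+1/s}\le C\ell^{1+\beta},\qquad\beta=\frac1{2s+1}.$$

Consider the chain of points
$$f(t),\quad f_j(t),\quad \Phi^{t'-t}f_j(t),\quad f_j(t'),\quad f(t').$$
The second link is traced by the flows of the $Y_a$ for the times $t'_a-t_a$. Since $x_j(t)=x_j(t')$, Lemma 4.1 and (5) show that the other three links can be traced by $\mathcal B$-horizontal curves of cost at most $C\ell^{1+\beta}$.

The concatenation $\gamma$ has cost at most $C\ell$, so $d(f(t),f(t'))\le C\ell$. Put $x=f(t)$ and $W(x)=\operatorname{span}\{Y_a(x)\}$. Since $Y_a(\gamma)=Y_a(x)+O(\ell)$, we also have
$$\operatorname{dist}(\gamma(\tau)-x,\,W(x))\le C\ell^{1+\beta}\quad\text{for all }\tau,\tag{6}$$
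$$\Big|f(t')-f(t)-\sum_a(t'_a-t_a)Y_a(x)\Big|\le C\ell^{1+\beta}.\tag{7}$$

The projection $\pi(y,z)=y$ is injective on $\ker\omega_x\supset W(x)$. So, for small $r_0$, (7) gives
$$C^{-1}\ell\le|\pi f(t')-\pi f(t)|\le|f(t')-f(t)|\le C\,d(f(t),f(t'))\le C^2\ell.\tag{8}$$
Thus $f$ is bi-Lipschitz for both distances.

### Step 4: the $C^2$ submanifold

If $k=n$, take $S=U$. Otherwise we use Whitney's extension theorem, as [AMM] do to obtain $C^{1,1}$ surfaces. Estimate (6) lets us reach $C^2$.

Formula (1), applied on $L$, gives $d\omega(Y_a,Y_b)=0$. This means that
$$(DA(x)w)\,\pi w'=(DA(x)w')\,\pi w\qquad(w,w'\in W(x)).$$
Hence there is a unique symmetric bilinear map $H_x:\mathbb R^k\times\mathbb R^k\to\mathbb R^{n-k}$ that vanishes on $(\pi W(x))^\perp\times(\pi W(x))^\perp$ and satisfies
$$H_x(\pi w,\cdot)=DA(x)w\qquad(w\in W(x)).$$
It depends smoothly on $x\in L$. For $x=(y,z)\in f(K)$ put
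$$q_x(\eta)=z+A(x)(\eta-y)+\tfrac12H_x(\eta-y,\eta-y).$$

Let $x=f(t)$ and $x'=f(t')=(y',z')$, and let $\gamma$ be the curve from Step 3. At every point $\xi$ of $\gamma$, (6) gives
$$A(\xi)-Dq_x(\pi\xi)=DA(x)(\xi-x)-H_x(\pi(\xi-x),\cdot)+O(\ell^2)=O(\ell^{1+\beta}).$$
Since $dz=A\,dy$ along $\gamma$, integrating this estimate gives $z'-q_x(y')=O(\ell^{2+\beta})$. Taking $\xi=x'$ gives $A(x')-Dq_x(y')=O(\ell^{1+\beta})$. Also $H_{x'}-H_x=O(\ell)$.

By (8), $\ell$ is comparable to $|y-y'|$. So the polynomials $q_x$ form a Whitney field of class $C^2$ on the compact set $\pi f(K)$. Let $\varphi\in C^2(\mathbb R^k,\mathbb R^{n-k})$ extend it, and let $S$ be the part of the graph of $\varphi$ in $U$. Then $f(K)\subset S$, and $T_xS=V(x)$ for all $x\in f(K)$. ∎

## 5. Proof of Theorem 2

The operation $E\mapsto E'$ is local, so we may work in an open cube with closure in $M$. There the fields are definable in the o-minimal structure $\mathbb R_{\rm an}$. We use three standard facts about this structure [vdDM]: analytic cell decomposition, definable choice, and the inequality $\dim(\overline E\setminus E)<\dim E$ for nonempty definable $E$.

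If $E$ is definable then so is $E'$, since it is given by a first-order formula. In particular the $Z_j$ are Borel.

If $Z_{n+1}=\emptyset$, then the sets $Z_j\setminus Z_{j+1}$ cover $M$ and verify (P). By Theorem 1, it remains to show that (F) implies $Z_{n+1}=\emptyset$. For this it suffices to show that (F) implies $\dim E'<\dim E$ for every nonempty definable $E$.

Suppose $\dim E'=\dim E$. Decompose $E$ into analytic cells compatible with $E'$, and take a cell of dimension $\dim E$ contained in $E'$. Remove from it the closures of the other cells. This removes a set of lower dimension. What remains is a nonempty analytic submanifold $N\subset E'$ that is open in $E$. Hence $T_xN=\operatorname{Tan}(E,x)$ contains an isotropic $m$-plane for every $x\in N$.

By definable choice there are definable maps $u^1,\dots,u^m:N\to\mathbb R^p$ such that the vectors $Y_a(x)=X_{u^a(x)}(x)$ form a basis of such a plane. After shrinking $N$, these maps are analytic. Extend them locally to $M$. The Leibniz rule gives
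$$[Y_a,Y_b](x)\equiv[X_{u^a(x)},X_{u^b(x)}](x)\pmod{V(x)},$$
where the coefficients on the right are frozen at $x$. By isotropy the right side lies in $V(x)$. So the $Y_a$ form an isotropic $m$-frame, contradicting (F). ∎

## 6. Proof of Theorem 3

Put $c=n-k$. Every $k$-plane is, for some coordinate splitting $\mathbb R^n=\mathbb R^k\times\mathbb R^c$, the graph of a matrix with entries in $[-1,1]$: choose a largest Plücker coordinate.

Fix a splitting. Let $F_r$ be the space of symmetric $r$-linear maps from $\mathbb R^n$ to $\operatorname{Hom}(\mathbb R^k,\mathbb R^c)$, and put $J^r=F_0\times\dots\times F_r$. Where $V$ is the graph of $A(x)$, its $r$-jet is
$$j^rA(x)=(A(x),DA(x),\dots,D^rA(x))\in J^r.$$
We write $A_i[w]\in F_{i-1}$ for the contraction of $A_i\in F_i$ with a vector $w$.

For $(A_0,A_1)\in J^1$ and $\eta\in\mathbb R^k$, put $\hat\eta=(\eta,A_0\eta)$ and
$$\Omega(\eta,\eta')=A_1[\hat\eta]\eta'-A_1[\hat\eta']\eta .$$
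For fixed $A_0$, the map $A_1\mapsto\Omega$ is a linear surjection onto $\mathcal A=\operatorname{Hom}(\Lambda^2\mathbb R^k,\mathbb R^c)$. Write $\Omega_x$ for the form given by $j^1A(x)$. By Lemma 2.1, the lift $\hat Q$ of a subspace $Q\subset\mathbb R^k$ is isotropic at $x$ if and only if $\Omega_x|_Q=0$.

**Proposition 6.1.** *There is an open dense set $\mathcal G_0$ of distributions that satisfy (P) for all $m>m_*$.*

*Proof.* It suffices to treat $m=m_*+1$, which is at most $k$. Let $\mathbb G=\mathrm{Gr}(k,m)$ if $c\ge2$, and $\mathbb G=\mathrm{Gr}(k,2)$ if $c=1$. We construct semialgebraic sets $R_r\subset J^r\times\mathbb G$ such that
$$\text{every fibre of }R_r\to J^{r-1}\text{ has dimension less than }\dim F_r.\tag{9}$$

*The set $R_1$.* If $c\ge2$, define $R_1$ by the condition $\Omega|_Q=0$. For fixed $A_0$ and $Q$, this imposes $c\binom m2$ independent linear conditions on $A_1$. The inequality $m>(2k+c)/(c+2)$ is equivalent to $c\binom m2>m(k-m)=\dim\mathbb G$. So (9) holds.

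If $c=1$, define $R_1$ by the condition $Q\subset\ker\Omega$. This imposes $2k-3$ conditions, while $\dim\mathbb G=2k-4$. So (9) holds again. If $\Omega$ vanishes on an $m$-plane that meets $\ker\Omega$ in dimension $i$, then $m-i\le(k-i)/2$, and hence $i\ge2m-k\ge2$.

In both cases,
$$\text{every isotropic $m$-plane at $x$ contains some $\hat Q$ with }(j^1A(x),Q)\in R_1.\tag{10}$$

*From $R_r$ to $R_{r+1}$.* Let $\Sigma_r$ be the projection of $R_r$ to $J^r$. By cylindrical cell decomposition, partition $\Sigma_r$ into finitely many smooth semialgebraic cells $\Gamma$ with two properties:

- the dimension $e_\Gamma$ of $\{Q:(j,Q)\in R_r\}$ is the same for all $j\in\Gamma$;
- the projection $\Gamma\to J^{r-1}$ has constant rank, with fibres of dimension $d_\Gamma$.

By (9), $d_\Gamma+e_\Gamma<\dim F_r$.

Let $R_{r+1}$ consist of the triples $(j,A_{r+1},Q)$, with $j=(A_0,\dots,A_r)$, such that $(j,Q)\in R_r$ and
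$$(A_1[w],\dots,A_{r+1}[w])\in T_j\Gamma\qquad\text{for all }w\in\hat Q,\tag{11}$$
where $\Gamma$ is the cell containing $j$.

Fix $(j,Q)$ and a nonzero $w\in\hat Q$. Condition (11) confines $A_{r+1}[w]$ to an affine subspace of $F_r$ of dimension $d_\Gamma$, or to the empty set. Contraction with $w$ maps $F_{r+1}$ onto $F_r$. So the fibre of $R_{r+1}$ over $j$ has dimension at most
$$e_\Gamma+\dim F_{r+1}-(\dim F_r-d_\Gamma)<\dim F_{r+1}.$$
This proves (9) for $r+1$.

*The generic set.* The set $\Sigma_{r+1}$ projects into $\Sigma_r$. So (9) shows by induction that $\Sigma_r$ has codimension at least $r$ in $J^r$.

For each splitting, take the part of $\overline{\Sigma_{n+1}}$ where $A_0$ has entries in $[-1,1]$. Together these define a closed subset of the jet bundle $J^{n+1}(M,\mathrm{Gr}(n,k))$, which is a finite union of submanifolds of codimension greater than $n$. By Thom's transversality theorem, the distributions whose $(n+1)$-jets avoid it form an open dense set $\mathcal G_0$.

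*Verification of (P).* Let $V\in\mathcal G_0$. Then $M$ is covered by finitely many Borel sets of the form
$$E=\{x:\ j^iA(x)\in\Gamma_i\text{ for }1\le i\le r,\quad j^{r+1}A(x)\notin\Sigma_{r+1}\}.$$
Here a splitting is fixed, $x$ ranges over the open set where $V$ is a graph, $0\le r\le n$, and $\Gamma_i$ is a cell of $\Sigma_i$.

Suppose that $x\in E$ and that $\operatorname{Tan}(E,x)$ contains an isotropic $m$-plane. Choose $Q$ as in (10). For $i\le r$, the map $j^iA$ sends $E$ into $\Gamma_i$, so its differential at $x$ sends $\hat Q$ into the tangent space of $\Gamma_i$. This is exactly (11). By induction on $i$ we get $(j^{r+1}A(x),Q)\in R_{r+1}$, which contradicts $x\in E$. ∎

**Proposition 6.2.** *Let $m\le m_*$. There is a nonempty open set $\mathcal O_m$ of distributions that admit an isotropic $m$-frame. Its closure contains every distribution with $\iota(V)\ge m$.*

*Proof.* Let
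$$\mathcal I=\{(\Omega,Q)\in\mathcal A\times\mathrm{Gr}(k,m):\Omega|_Q=0\}.$$
This is a vector bundle over the Grassmannian. Its complex analogue $\mathcal I_{\mathbb C}$ is a connected complex manifold.

The projection $\mathcal I_{\mathbb C}\to\mathcal A_{\mathbb C}$ is onto. For $c=1$ this is linear algebra. For $c\ge2$ it is the theorem of Buhler, Gupta and Harris [BGH]: any $c\geq 2$ alternating forms on $\mathbb C^k$ vanish on a common subspace of dimension $\lfloor(2k+c)/(c+2)\rfloor$.

By Sard's theorem, the critical points of the projection form a proper complex-analytic subset of $\mathcal I_{\mathbb C}$. Such a subset cannot contain a nonempty open part of the real locus $\mathcal I$. So $\mathcal I\to\mathcal A$ is a submersion on a dense open set. The image $\mathcal A^{\rm reg}$ of that set is open in $\mathcal A$ and dense in the image of $\mathcal I$. Near each point of $\mathcal A^{\rm reg}$ there is a smooth map $\Omega\mapsto Q(\Omega)$ with $\Omega|_{Q(\Omega)}=0$.

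Let $\mathcal O_m$ be the open set of distributions with $\Omega_x\in\mathcal A^{\rm reg}$ for some point $x$ and some splitting. Near such a point, the lifts of the planes $Q(\Omega_x)$ form a smooth field of isotropic planes. By (1), any local frame of this field is an isotropic $m$-frame, with $N$ open in $M$.

If $V$ has an isotropic $m$-plane at $x_0$, then $\Omega_{x_0}$ is a limit of points of $\mathcal A^{\rm reg}$. Fix a cutoff function $\chi$ equal to $1$ near $x_0$. Adding $\chi(x)A_1[x-x_0]$ to $A(x)$, for suitable arbitrarily small $A_1\in F_1$, moves $V$ into $\mathcal O_m$. Applying this to a constant distribution shows that $\mathcal O_m\neq\emptyset$. ∎

**End of the proof of Theorem 3.** The set $\{V:\iota(V)<m\}$ is open, because the $1$-jets with an isotropic $m$-plane form a closed set. So
$$\mathcal G=\mathcal G_0\cap\bigcap_{m\le m_*}\big(\mathcal O_m\cup\{\iota<m\}\big)$$
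is open and dense.

Let $V\in\mathcal G$. If $m>\min\{\iota(V),m_*\}$, then (P) holds, so all five properties hold by Theorem 1. Otherwise $V\in\mathcal O_m$, so (F) fails, and all five properties fail by Theorem 1. The minimum equals $m_*$ on the nonempty open set $\mathcal G\cap\mathcal O_{m_*}$. ∎

## 7. Proof of Theorem 4

The argument is related to the closability of directional derivatives studied in [ABM].

By countable decomposition, we may assume that $\mu$ is concentrated on a compact set $E\subset\mathscr C(S,V)$ inside a chart $(U,\omega)$, and that $S$ is a $C^{1,1}$ graph near $E$. Let $\Pi$ be the vertical retraction of a neighbourhood of $E$ onto this graph.

The form $\alpha=\Pi^*\omega$ is Lipschitz and vanishes on $E$. Approximating $\Pi$ in $C^1$ by smooth maps shows that the distributional derivative $d\alpha$ equals the continuous form $\Pi^*d\omega$.

Mollification gives smooth forms $\alpha_i$ with uniformly bounded derivatives, such that $\alpha_i\to\alpha$ and $d\alpha_i\to\Pi^*d\omega$ uniformly near $E$. Apply weak compactness in $L^2(\mu)$ and Mazur's lemma. After passing to convex combinations of tails and to a subsequence, we may also assume that $D\alpha_i$ converges pointwise to some $\Theta$ on a Borel set $E_0\subset E$ of full measure. Define
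$$P(x)=\{v\in T_xS:\Theta(x)v=0\},\qquad x\in E_0 .$$

The map $D\Pi(x)$ is the identity on $T_xS$. So for $v,w\in P(x)$,
$$d\omega_x(v,w)=\lim_i\big((\partial_v\alpha_i)(w)-(\partial_w\alpha_i)(v)\big)=0.$$
Since $P(x)\subset T_xS\subset V(x)$, the space $P(x)$ is isotropic.

Let $\gamma$ be a Lipschitz curve in a neighbourhood of $E$. The functions $(\alpha_i\circ\gamma)'=D\alpha_i(\gamma)\gamma'$ converge weakly* to $(\alpha\circ\gamma)'$, which vanishes a.e. on $\gamma^{-1}(E)$. On $\gamma^{-1}(E_0)$ they also converge boundedly a.e. to $\Theta(\gamma)\gamma'$. Hence $\Theta(\gamma)\gamma'=0$ a.e. on $\gamma^{-1}(E_0)$. Finally, $\gamma'\in T_\gamma S$ a.e. on $\gamma^{-1}(S)$. ∎

## 8. Examples and a corollary

**Example 8.1 (an unbounded and stable gain).** Let $n=k+1$. Choose $\kappa\ge2$ with $k-\kappa$ even and $\binom\kappa2\le k-\kappa$. Use coordinates $\xi_i,\zeta_i$ for $i\le(k-\kappa)/2$, together with $y_1,\dots,y_\kappa$ and $z$. Let $V_0$ be the kernel of
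$$dz-\sum_i\xi_i\,d\zeta_i-\sum_{a<b}\lambda_{ab}\,y_a\,dy_b,$$
where the $\lambda_{ab}$ are distinct coordinates among the $\xi_i,\zeta_i$.

The kernel of $\Omega_0$ is the $y$-space, and the restriction of $\Omega_x$ to that space is $\sum\lambda_{ab}\,dy_a\wedge dy_b$. The forms with $\kappa$-dimensional kernel make up a submanifold of $\mathcal A$. Its tangent space at $\Omega_0$ consists of the forms whose restriction to $\ker\Omega_0$ is zero. So $x\mapsto\Omega_x$ meets this submanifold transversally at $0$.

Consequently every $V$ that is $C^2$-close to $V_0$ has $\iota(V)\ge(k+\kappa)/2$. For such $V$, the theorems of [AMM] require $m>(k+\kappa)/2$. For generic such $V$, Theorem 3 gives the exact range $m>\lceil k/2\rceil$. One can take $\kappa$ of order $\sqrt{2k}$.

**Corollary 8.2.** *Every smooth bracket-generating distribution of rank $k<n$ satisfies (U1), (U2) and (U3) for $m=k$.*

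Here (U3) is asserted in the introduction of [AMM]. Their theorem, however, does not cover distributions that are involutive at some points, such as Martinet's.

*Proof.* Let $E_j$ be the set where all right-nested brackets of the $X_i$ of length at most $j$ lie in $V$, while one of length $j+1$ does not. These Borel sets cover $M$.

Suppose that $x\in E_j$ and that $V(x)$ is isotropic and contained in $\operatorname{Tan}(E_j,x)$. For a bracket $Z$ of length $j$, the function $\omega(Z)$ vanishes on $E_j$, so $X_i\omega(Z)=0$ at $x$. Also $\omega(X_i)\equiv0$ and $d\omega_x(X_i,Z)=0$. By (1), $[X_i,Z](x)\in V(x)$ for all $i$ and all such $Z$. This contradicts $x\in E_j$. So (P) holds, and Theorem 1(a) applies. ∎

**Example 8.3 (Theorem 2 fails for general smooth fields).** Let $D\subset[0,1]$ be a Cantor set of positive length. Let $\psi\in C^\infty(\mathbb R)$ vanish on $D$ and be analytic and non-affine on each complementary interval. On $\mathbb R^6$ let $V$ be the common kernel of
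$$dz_1-y_3\,dy_1,\qquad dz_2-y_3\,dy_2,\qquad dz_3-(\psi(y_1)+y_1y_3)\,dy_2 .$$
Let $\hat e_a$ be the horizontal lift of $\partial_{y_a}$. Then
$$[\hat e_3,\hat e_1]=\partial_{z_1},\qquad[\hat e_3,\hat e_2]=\partial_{z_2}+y_1\partial_{z_3},\qquad[\hat e_1,[\hat e_3,\hat e_2]]=\partial_{z_3},$$
so $V$ is bracket generating.

The first two forms force an isotropic $2$-plane to be $\operatorname{span}(\hat e_1,\hat e_2)$. The third then forces $y_3=-\psi'(y_1)$. If $N$ carried an isotropic $2$-frame, it would lie in this hypersurface and contain an integral curve of $\hat e_1$. Then $\psi'$ would be constant on an interval, which is false. So (F) holds for $m=2$.

Now consider the plane $S=\{y_3=0,\ z=0\}$. All its lines in the $y_1$-direction are horizontal, and so are its lines in the $y_2$-direction with $y_1\in D$. So $D\times[0,1]\subset\mathscr C(S,V)$, and on this set $d$ is comparable to the Euclidean distance. Hence (U1), (U2) and (U3) all fail.
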